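# Multiphonon spectrum of a rotating quantum impurity at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral function of the angulon, a quantum rotor coupled to a bosonic field, to all orders in the number of phonons. We prove that the exact Green's function equals the exponential of its one-phonon term, up to an error that vanishes for heavy rotors uniformly in the angular momentum $L$, and as $1/L$ for any rotor. Neither limit requires weak coupling. At large $L$ we also obtain the exact position, weight and width of the quasiparticle line. In the original angulon model the rotational Lamb shift tends to a positive constant at every density, and the line is a Lorentzian whose width falls as $L^{-5/2}$. For exponentially decaying bath spectra the line is exponentially narrow.

---

A molecule in a superfluid keeps a resolved rotational spectrum, and the shift and width of each line record how the liquid responds to a rotating object [1]. For a long time only the lowest levels could be observed. Short laser pulses now populate levels up to $L\approx16$ in helium nanodroplets [2,3], and optical centrifuges are being applied to solvated molecules [4]. These experiments call for a theory that covers both high angular momenta and strong coupling.

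The standard model for such systems is the angulon of Schmidt and Lemeshko [5]. From a one-phonon self-energy they derived a spectral function, a rotational Lamb shift and a bath-induced fine structure. Later work added two-loop diagrams [6], coherent-state dressing [7,8] and back-action on the condensate [9]. Diagrammatic Monte Carlo [10] is numerically exact, but it works in imaginary time and was applied to $L\le2$. For high levels, a single-mode model with up to three quanta indicates that the molecule detaches from its shell [2,3]. Second-order theory for a driven rotor predicts a dissipative window followed by a new stable state [11]. To our knowledge, none of these approaches gives the line shape with a controlled error once many phonons take part.

Here we obtain such a result. We first give a closed formula for the Green's function, with error bounds valid at any coupling. We then resolve the quasiparticle line of a fast rotor down to its natural width. All proofs are given in the Supplementary information.

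We write the Hamiltonian of Ref. [5] as $H=B\mathbf J^2+H_b+\Phi$, with

$$H_b=\sum_{k\lambda\mu}\omega_k b^\dagger_{k\lambda\mu}b_{k\lambda\mu},\qquad \Phi=\sum_{k\lambda\mu}V_\lambda(k)\left[y^*_{\lambda\mu}(\mathbf n)\,b^\dagger_{k\lambda\mu}+\text{h.c.}\right].\tag{1}$$

Here $\hbar=1$, $\sum_k=\int dk$, and $\mathbf n$ is the molecular axis. We use $y_{\lambda\mu}=\sqrt{4\pi/(2\lambda+1)}\,Y_{\lambda\mu}$ and $V_\lambda=\sqrt{(2\lambda+1)/4\pi}\,U_\lambda$. The bath enters through the densities $\rho_\lambda(\omega)=\sum_kV_\lambda^2\,\delta(\omega-\omega_k)$ and the correlators $D_\lambda(t)=\int\rho_\lambda e^{-i\omega t}d\omega$. We assume finitely many channels, $\lambda\le\ell$, and

$$\int_0^\infty\rho_\lambda(\omega)\,(\omega^{-2}+\omega)\,d\omega<\infty.\tag{2}$$

This allows gapless phonons, rotons and any coupling strength.

The spectral function $\mathcal A_L$ of Ref. [5], understood to include any delta peaks, is defined by

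$$G_L(t)=e^{iBL(L+1)t}\langle LM,0|e^{-iHt}|LM,0\rangle=\int\frac{dE}{\pi}\,\mathcal A_L(E)\,e^{-i[E-BL(L+1)]t}.\tag{3}$$

Let $c_{\lambda j}=[C^{j0}_{L0,\lambda0}]^2$, and let $\Delta_j=BL(L+1)-Bj(j+1)$ be the energy released in the transition $L\to j$. Reference [5] inserts the one-phonon self-energy built from these quantities into a Dyson equation. We exponentiate the same diagram:

$$K_L(t)=\int_0^t d\tau\,(t-\tau)\sum_\lambda D_\lambda(\tau)\,q_\lambda(\tau),\qquad q_\lambda(\tau)=\sum_jc_{\lambda j}e^{i\Delta_j\tau}.\tag{4}$$

The expression $e^{-K_L}$ is the second-cumulant approximation familiar from polaron theory [12,13]. For $L=0$ it coincides with the time-dependent coherent-state result of Ref. [8]. That ansatz, however, gives the same function for every $L$ and so contains no rotational decay.

Our first result bounds the error $\delta_L(t)=|G_L(t)-e^{-K_L(t)}|$. Only the anisotropic channels contribute to it. Define $g^2=\sum_{\lambda\ge1}\int\rho_\lambda\,d\omega$, $g_1=\sum_{\lambda\ge1}\int\omega\rho_\lambda\,d\omega$ and $x=g|t|$. For every $L$,

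$$\delta_L(t)\le\frac{\ell^2B}{2g}\,x^4(1+x)\,e^{x^2/2}.\tag{5}$$

For $L\ge\max(2,\ell)$,

$$\delta_L(t)\le\frac{C_\ell}{L}\,(1+B|t|)\,(x^2+g_1|t|^3)\,(1+x^2)^3,\tag{6}$$

where $C_\ell$ depends on $\ell$ alone. Thus Eq. (4) becomes exact as $B\to0$, uniformly in $L$, and as $L\to\infty$, uniformly for bounded $B$. The one-phonon Dyson equation retains a finite error in both limits.

If the bath correlations decay, the bound extends to all times. Suppose that $d_p=\sum_{\lambda\ge1}\int_0^\infty\tau^p|D_\lambda(\tau)|\,d\tau$ is finite for $p\le3$, as it is for the model of Ref. [5]. Then, for every $L$,

$$\delta_L(t)\le6\ell^2Bg\,(d_2+gd_3)\,e^{d_1}\min\{|t|,\,2/\Gamma_L\},\tag{7}$$

where

$$\Gamma_L=2\pi\sum_{\lambda}\sum_{j<L}c_{\lambda j}\,\rho_\lambda(\Delta_j)\tag{8}$$

is the golden-rule rate at the bare transition energies. Whenever $\Gamma_L>0$, the error therefore vanishes uniformly in time at weak coupling. It is also $O(B)$ uniformly in time, at any coupling, when $B\to0$ at a fixed rotation frequency $\Omega=B(2L+1)$ for which $\Gamma_L$ has a positive limit.

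Let us compare with the fine structure found in Ref. [5]. The isotropic channel is an independent-boson model [12] and multiplies every $G_L$ by the same factor. It attaches a phonon wing to each line but creates no second pole. The sharp upper branch that Ref. [5] traces to this channel thus comes from the one-phonon truncation.

The transfer of angular momentum to the bath does survive. At large $L$ one has $q_\lambda(\tau)\to P_\lambda(\cos\Omega\tau)$, so phonons are emitted resonantly at $\omega_k=\mu\Omega$. This is the resonance condition obtained perturbatively for a driven rotor in Ref. [11]. Equation (4) gives the corresponding line shape of a freely rotating molecule to all orders in the coupling.

We now fix $B$ and the bath and let $L\to\infty$. The bath then sees the rotor as a ring, and only the averaged density $\bar\rho=\sum_\lambda P_\lambda(0)^2\rho_\lambda$ remains. Equation (6) gives

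$$G_L(t)\to Z\exp\left[i\mathcal Et+\int\frac{\bar\rho(\omega)}{\omega^2}e^{-i\omega t}d\omega\right],\qquad \mathcal E=\int\frac{\bar\rho}{\omega}\,d\omega,\quad Z=e^{-\int\bar\rho\,\omega^{-2}d\omega}.\tag{9}$$

The limiting spectrum consists of a peak of weight $Z$ and a multiphonon wing. Equation (9) does not resolve the peak, whose width is far below the error in Eq. (6). Moreover, the level is embedded in the continua of all lower levels and sits at the edge of its own gapless continuum.

Our second result resolves the peak. For each of the two classes of baths below, there are line positions

$$E_L=BL(L+1)-\mathcal E+O(1/L)\tag{10}$$

with the following properties.

The first class has power-law tails. We require $|\partial_\omega^p\rho_\lambda|\le C\omega^{-\nu-p}$ at large $\omega$, for $p\le3$ and some $\nu>2$, and $\liminf L^\nu\Gamma_L>0$. Then

$$\sup_t\left|\int_{|E-E_L|\le B/L}\frac{dE}{\pi}\,\mathcal A_L(E)\,e^{-i(E-E_L)t}-Z\,e^{-\Gamma_L|t|/2}\right|\longrightarrow0.\tag{11}$$

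The line is therefore a Lorentzian of weight $Z$ and full width $\Gamma_L$. Its width is not renormalized, however small $Z$ may be.

The second class satisfies $\int\rho_\lambda e^{2\alpha\omega}d\omega<\infty$ for some $\alpha>0$, which includes every bounded phonon band. Then

$$\int_{|E-E_L|\le B\exp(-\alpha BL/3)}\frac{dE}{\pi}\,\mathcal A_L(E)\longrightarrow Z.\tag{12}$$

The dressed rotor then lives for a time at least exponential in $L$, although multiphonon decay is allowed. The mechanism is akin to the slow heating of rapidly driven lattice systems [14].

These results correct the one-phonon theory in all three line parameters. At large $L$ its pole is shifted by $-\delta$, where $\delta=\int\bar\rho/(\omega+\delta)\,d\omega$. This shift grows only as the square root of $\bar\rho$, whereas $\mathcal E$ grows linearly. Its residue $Z_1=[1+\int\bar\rho/(\omega+\delta)^2d\omega]^{-1}$ never drops below $1/2$, whereas $Z$ decreases exponentially. Its width is $Z_1\Gamma_L$ instead of $\Gamma_L$.

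The Bogoliubov bath with Gaussian potentials in the channels $\lambda=0,1$, studied in Ref. [5], belongs to the first class with $\nu=5/2$. Let $u_1$ be the anisotropic strength, $m$ the boson mass and $\tilde n=n(mB)^{-3/2}$ the scaled density. Then

$$\Gamma_L\simeq\frac{\tilde n\,u_1^2}{32\pi^3B}\,L^{-5/2}.\tag{13}$$

Since $P_1(0)=0$, a fast rotor loses all of its anisotropic binding energy. Measured from the exact ground-state energy $E_0$, its rotational Lamb shift obeys

$$\int\frac{\rho_1\,d\omega}{\omega+2B}\le\lim_{L\to\infty}\left[E_L-E_0-BL(L+1)\right]\le\int\frac{\rho_1\,d\omega}{\omega}.\tag{14}$$

The shift is thus positive at every density. The lowering of rotational energies found variationally at small $L$ [8] does not extend to the high lines.

In summary, exponentiating the one-phonon diagram gives the angulon Green's function with a proven error at any coupling, and the highly excited angulon is a sharp quasiparticle with explicit energy, weight and lifetime. The results concern the linear-coupling Hamiltonian (1) at zero temperature. They do not determine the effective rotational constant of the lowest levels at intermediate coupling, and the value of $L$ at which Eqs. (10)–(12) set in depends on the bath. Finite temperature and nonlinear molecules are natural next steps.

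## References

1. J. P. Toennies and A. F. Vilesov, Angew. Chem. Int. Ed. **43**, 2622 (2004).
2. I. N. Cherepanov et al., Phys. Rev. A **104**, L061303 (2021).
3. I. N. Cherepanov et al., New J. Phys. **24**, 075004 (2022).
4. I. MacPhail-Bartley et al., arXiv:2608.25161.
5. R. Schmidt and M. Lemeshko, Phys. Rev. Lett. **114**, 203001 (2015).
6. G. Bighin and M. Lemeshko, Phys. Rev. B **96**, 085410 (2017).
7. R. Schmidt and M. Lemeshko, Phys. Rev. X **6**, 011012 (2016).
8. Z. Zeng, E. Yakaboylu, M. Lemeshko, T. Shi, and R. Schmidt, arXiv:2211.08070.
9. W. Zhang, Z. Zeng, and T. Shi, arXiv:2504.15840.
10. G. Bighin, T. V. Tscherbul, and M. Lemeshko, Phys. Rev. Lett. **121**, 165301 (2018).
11. B. Coquinot, G. Bighin, M. Lemeshko, and R. Alhyder, arXiv:2608.27030.
12. G. D. Mahan, *Many-Particle Physics* (Plenum, 1990).
13. J. P. Nery et al., Phys. Rev. B **97**, 115145 (2018).
14. D. A. Abanin, W. De Roeck, and F. Huveneers, Phys. Rev. Lett. **115**, 256803 (2015).
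15. J. Fröhlich, Ann. Inst. H. Poincaré A **19**, 1 (1973).
16. T. D. Lee, F. E. Low, and D. Pines, Phys. Rev. **90**, 297 (1953).
17. J. C. Adams, Proc. R. Soc. Lond. **27**, 63 (1878).
18. G. Temple, Proc. R. Soc. Lond. A **119**, 276 (1928).
19. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).
20. E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).
21. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

---

# Supplementary information

Here we prove Eqs. (5)–(7) and (9)–(14). Negative times follow by complex conjugation, so we take $t\ge0$.

Let $a=(k,\lambda,\mu)$, let $N$ be the phonon number, and let $v(\mathbf n)$ be the one-phonon vector with components $v_a=V_\lambda y^*_{\lambda\mu}(\mathbf n)$. With $\Phi[f]=b^\dagger(f)+b(f)$ we have $\Phi=\Phi[v(\mathbf n)]$. We set

$$T=B\mathbf J^2-BL(L+1),\qquad H'=T+H_b+\Phi.$$

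The standard estimates

$$\|b(f)\chi\|\le\|f/\sqrt\omega\|\,\|H_b^{1/2}\chi\|,\qquad\|b(f)\chi\|\le\|f\|\,\|N^{1/2}\chi\|,\qquad\|b^\dagger(f)\chi\|^2=\|b(f)\chi\|^2+\|f\|^2\|\chi\|^2\tag{S1}$$

hold for each $\mathbf n$. In particular, $H$ is self-adjoint on the common domain of $\mathbf J^2$ and $H_b$.

### Exact memory equation

Attach an auxiliary spin $\mathbf S$ of length $\lambda$ and define

$$\mathcal Y_\lambda\chi=\sum_\mu y^*_{\lambda\mu}(\mathbf n)\chi\otimes|\lambda\mu\rangle.$$

This map is an isometry, since $\sum_\mu|y_{\lambda\mu}|^2=1$. Rotational invariance gives $(\mathbf J+\mathbf S)\mathcal Y_\lambda=\mathcal Y_\lambda\mathbf J$. By the Wigner–Eckart theorem,

$$\mathcal Y_\lambda^\dagger e^{iT\tau}\mathcal Y_\lambda=q^*_\lambda(\tau)\quad\text{on states with }j=L.\tag{S2}$$

Let $\psi_t=e^{-iH't}\psi$, and suppose that a set of modes is empty in $\psi$. For these modes the pull-through relation $b_aH'=(H'+\omega_k)b_a+v_a$ [15] integrates to

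$$b_a\psi_t=-i\int_0^td\tau\,e^{-i(H'+\omega_k)\tau}v_a\psi_{t-\tau}.\tag{S3}$$

If $\Phi$ and $D_\lambda$ are restricted to these modes, it follows that

$$-i\langle\Phi\psi|\psi_t\rangle=-\sum_\lambda\int_0^td\tau\,D_\lambda(\tau)\,\langle\mathcal Y_\lambda^\dagger e^{iH'\tau}\mathcal Y_\lambda\psi|\psi_{t-\tau}\rangle.\tag{S4}$$

### Error bounds uniform in angular momentum

The $\lambda=0$ modes commute with the rest of $H$. They multiply $G_L$ and $e^{-K_L}$ by the same factor, of modulus at most one. We omit them in this section and the next.

Take $\psi=|LM,0\rangle$, so that $\dot G_L$ is the left side of Eq. (S4). Put

$$X=B(2\mathbf J\cdot\mathbf S+\mathbf S^2).$$

Then $(H'+X)\mathcal Y_\lambda=\mathcal Y_\lambda H'$ and $e^{-iX\tau}\mathcal Y_\lambda\psi=e^{iT\tau}\mathcal Y_\lambda\psi$. Together with Eq. (S2), these give

$$\mathcal Y_\lambda^\dagger e^{i(H'+X)\tau}e^{-iX\tau}\mathcal Y_\lambda\psi=q_\lambda^*(\tau)\,e^{iH'\tau}\psi.\tag{S5}$$

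The operator $X$ commutes with $T$, $H_b$ and $N$. Hence

$$e^{i(H'+X)\tau}e^{-iX\tau}-e^{iH'\tau}=i\int_0^\tau ds\,e^{i(H'+X)s}\,[\Phi,e^{-iXs}]\,e^{iH'(\tau-s)}.\tag{S6}$$

Now $[X,\Phi]=2B\sum_iS_i[J_i,\Phi]$, with $\|S_i\|\le\ell$ and $\|J_iv(\mathbf n)\|\le\ell g$. By Eq. (S1),

$$\|[\Phi,e^{-iXs}]\chi\|\le12B\ell^2gs\,\|(N+1)^{1/2}\chi\|.$$

Equation (S3) shows that a state starting in the phonon vacuum has $\|N^{1/2}\chi_s\|\le g|s|$. Applied to $\mathcal Y_\lambda\psi$, the operator (S6) therefore gives a vector of norm at most $6B\ell^2g\tau^2(1+g\tau)$.

Inserting Eq. (S5) into Eq. (S4), we obtain

$$\dot G_L=-\dot K_LG_L+R,\qquad|R(t)|\le6B\ell^2g\sum_\lambda\int_0^t|D_\lambda(\tau)|\,\tau^2(1+g\tau)\,d\tau.$$

Consequently,

$$G_L(t)-e^{-K_L(t)}=\int_0^te^{K_L(s)-K_L(t)}R(s)\,ds.$$

We have $0\le\mathrm{Re}\,K_L(s)\le g^2s^2/2$ and $\sum_\lambda|D_\lambda|\le g^2$. These bounds yield Eq. (5).

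For Eq. (7), put $\kappa=\sum_\lambda D_\lambda q_\lambda$, so that $2\,\mathrm{Re}\int_0^\infty\kappa\,d\tau=\Gamma_L$. Since

$$K_L(t)=\int_0^\infty[t-\min(t,\tau)]\,\kappa(\tau)\,d\tau,$$

we have $\mathrm{Re}[K_L(s)-K_L(t)]\le d_1-\Gamma_L(t-s)/2$ for $s\le t$. Combined with $|R|\le6B\ell^2g(d_2+gd_3)$, this proves Eq. (7).

### Co-rotating frame at large angular momentum

In this section $C$ depends only on $\ell$. Let $\boldsymbol\Lambda$ be the phonon angular momentum and $v_\perp=v(\theta=\pi/2,\phi=0)$. In the spirit of Ref. [16], we embed the phonon space isometrically by

$$I\xi=F(\theta)\,e^{i(L-\Lambda_z)\phi}\xi,\qquad F\propto\sin^L\theta.$$

Then $I|0\rangle=|LL,0\rangle$. For $L\ge2$, direct differentiation gives

$$H'I\xi=Ih\xi+Fe^{i(L-\Lambda_z)\phi}\mathcal R(\theta)\xi,$$

where

$$h=H_b-\Omega\Lambda_z+\Phi[v_\perp],\qquad\mathcal R=\frac{B\Lambda_z^2}{\sin^2\theta}+\Big(\Omega-\frac{2BL}{\sin^2\theta}\Big)\Lambda_z+\Phi[v(\theta,0)-v_\perp].$$

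The state $\xi_s=e^{-ihs}|0\rangle$ is coherent, with amplitude

$$\beta_s=-i\int_0^se^{-i(\omega_k-\mu\Omega)s'}v_\perp\,ds'.$$

Its vacuum overlap is $e^{-K^{\rm cl}(s)}$. Here $K^{\rm cl}$ is Eq. (4) with $q_\lambda$ replaced by $\sum_\mu w_{\lambda\mu}e^{i\mu\Omega\tau}=P_\lambda(\cos\Omega\tau)$, where $w_{\lambda\mu}=|y_{\lambda\mu}(\pi/2,0)|^2$.

Let a bar denote the average with weight $F^2$. Duhamel's formula, applied once to the ket and once to the bra, gives

$$|G_L(t)-e^{-K^{\rm cl}(t)}|\le t\max|\langle\xi_{s'}|\overline{\mathcal R}|\xi_s\rangle|+\tfrac12t^2\max\overline{\|\mathcal R\xi_s\|^2},\tag{S7}$$

with maxima over $|s|,|s'|\le t$.

The required averages are

$$\overline{\sin^{-2}\theta}=\frac{2L+1}{2L},\qquad\overline{\sin^{-4}\theta}=\frac{(2L+1)(2L-1)}{2L(2L-2)},\qquad\overline{\cos^2\theta}=\frac1{2L+3}.$$

The coefficient of $\Lambda_z$ in $\mathcal R$ thus has mean zero and variance at most $5B^2$.

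Next, $v(\theta,0)=e^{-i\vartheta\Lambda_y}v_\perp$, where $\vartheta=\theta-\pi/2$ is symmetrically distributed. For integers $|\mu|\le\ell$ we have $1-\cos\mu\vartheta\le\ell^2\cos^2\theta$. Therefore

$$\|\overline{v}-v_\perp\|\le\frac{\ell^2g}{2L+3},\qquad\overline{\|v-v_\perp\|^2}\le\frac{2\ell^2g^2}{2L+3}.$$

Since $\|\beta_s\|\le x$, we also have $|\langle\xi_{s'}|\Phi[f]|\xi_s\rangle|\le2x\|f\|$ and $\|\Phi[f]\xi_s\|^2\le(1+4x^2)\|f\|^2$.

The number of phonons with $\mu\ne0$ in $\xi_s$ is Poisson distributed, with mean $n_s\le x^2$. For these modes the squared time integral in $\beta_s$ is at most $4t/\Omega$ if $\omega_k\le\Omega/2$, and at most $2\omega_kt^2/\Omega$ otherwise. Hence $\Omega n_s\le\mathcal N$, where $\mathcal N=4g^2t+2g_1t^2$. The Poisson moments then give

$$\|\Lambda_z^p\xi_s\|^2\le C(1+x^2)^3\,\mathcal N/\Omega,\qquad p=1,2.$$

We use $B/\Omega\le1/(2L)$ and $|\langle\xi_{s'}|\Lambda_z^2|\xi_s\rangle|\le\|\Lambda_z\xi_{s'}\|\|\Lambda_z\xi_s\|$. The two maxima in Eq. (S7) are then at most

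$$\frac CL\,\mathcal N\,(1+x^2)^3\qquad\text{and}\qquad\frac CL\,(B\mathcal N+g^2)(1+x^2)^3.$$

This proves Eq. (6) with $K^{\rm cl}$ in place of $K_L$.

It remains to compare the two exponents. Write $j=L-\mu$, $\mu=2r-\lambda$ and $\zeta_r=4^{-r}\binom{2r}{r}$. Then $w_{\lambda\mu}=\zeta_r\zeta_{\lambda-r}$, and Adams' product formula for Legendre polynomials [17] reads

$$c_{\lambda j}=\zeta_r\zeta_{\lambda-r}\,\frac{\zeta_{L-r}}{\zeta_{L+\lambda-r}}\,\frac{2j+1}{2(L+\lambda-r)+1}=w_{\lambda\mu}+O(1/L).$$

The frequencies are $\Delta_j=\mu\Omega-B\mu^2$. For $\mu\ne0$, one integration by parts, with vanishing boundary terms, gives

$$\Big|\int_0^t(t-\tau)D_\lambda(\tau)\,(e^{-iB\mu^2\tau}-1)\,e^{i\mu\Omega\tau}d\tau\Big|\le\frac{B|\mu|}{\Omega}\,(x^2+g_1t^3).$$

Thus $|K_L-K^{\rm cl}|\le C(x^2+g_1t^3)/L$. Both exponents have nonnegative real part, so Eq. (6) follows.

As $\Omega\to\infty$, the terms of $K^{\rm cl}$ with $\mu\ne0$ vanish by the Riemann–Lebesgue lemma. Since $w_{\lambda0}=P_\lambda(0)^2$, this gives Eq. (9).

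### Dressed state of a fast rotor

From now on we keep all channels, set $B=1$ and take $L$ large. Constants may depend on the bath but not on $L$.

We introduce auxiliary densities $\rho'_\lambda$. For exponential tails, $\rho'_\lambda=\rho_\lambda$ and $\alpha$ is as in Eq. (12). For power-law tails,

$$\rho'_\lambda=[1-\eta(\omega/W)]\rho_\lambda,\qquad W=L/\ln^2L,\qquad\alpha=1/W,$$

where $\eta$ is a smooth step rising from $0$ at $1/2$ to $1$ at $1$. In both cases $\int\rho'_\lambda e^{2\alpha\omega}(1+\omega^{-2})\,d\omega\le C$.

Let $\Pi$ project onto $j=L$. For the Hamiltonian with densities $\rho'_\lambda$ we construct a unit vector $\Psi$ and a real number $\varepsilon$ such that

$$\|(H'-\varepsilon)\Psi\|\le Ce^{-\alpha L/2},\qquad\|H_b\Psi\|\le C,\qquad\|(1-\Pi)\Psi\|\le C/L,\tag{S8}$$

$$\varepsilon=-\mathcal E+O(1/L),\qquad\|\langle0|\Pi\Psi\rangle\|^2\to Z.\tag{S9}$$

We leave the modes with $\omega_k<\sigma=e^{-\alpha L/2}$ empty and omit them during the construction. By Eq. (2), restoring them adds at most $C\sigma$ to the first norm in Eq. (S8). The two cutoffs change $\mathcal E$ by $o(1/L)$ and $Z$ by $o(1)$.

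*Spectral gap.* Let $\mathcal P$ project onto $H_b\le L$, and let $A=\mathcal PH'\mathcal P$ act on its range. There $T+H_b$ is at most $-L$ for $j<L$, lies in $[0,L]$ for $j=L$, and is at least $2L$ for $j>L$. By Eq. (S1), $\|\mathcal P\Phi\mathcal P\|\le C\sqrt L$.

Define $\varepsilon$ as the lowest point of the spectrum of $A$ above $-L/2$. Then $\varepsilon\ge-C\sqrt L$, and $A$ has no spectrum in $(-3L/4,\varepsilon)$. Hence $(A-\varepsilon)(A+L/2)\ge0$, which gives Temple's inequality [18]:

$$\varepsilon\le\langle A\rangle+\frac{\langle A^2\rangle-\langle A\rangle^2}{L/2+\langle A\rangle}\qquad\text{if }\langle A\rangle>-L/2.$$

As a trial state we take $|LL\rangle\otimes\mathcal Pz$, normalized. Here $z$ is the coherent ground state of $H_b+\Phi[\langle LL|v|LL\rangle]$. Since

$$\langle LL|y_{\lambda\mu}|LL\rangle=\delta_{\mu0}\,[P_\lambda(0)+O(1/L)],\tag{S10}$$

the energy of $z$ is $-\mathcal E+O(1/L)$. Also $\|H_bz\|\le C$, so $\|(H_b+1)^{1/2}(1-\mathcal P)z\|^2\le C/L$. Because $z$ is an eigenvector, the projection changes its energy by only $O(1/L)$. Finally, $\langle A^2\rangle\le C$. Therefore

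$$\varepsilon\le-\mathcal E+C/L.\tag{S11}$$

*Decay in phonon energy.* Choose a unit vector $\Psi$ in the range of $\mathcal P$ with $\|(A-\varepsilon)\Psi\|\le e^{-2\alpha L}$. Following Agmon's method [19], put $\Psi_\alpha=e^{\alpha H_b}\Psi$. Then

$$\|(T+H_b-\varepsilon+\mathcal P\Phi_\alpha)\Psi_\alpha\|\le1\le\|\Psi_\alpha\|,\qquad\Phi_\alpha=b^\dagger(e^{\alpha\omega}v)+b(e^{-\alpha\omega}v).$$

Let $\Theta=-1$ for $j<L$ and $\Theta=1$ otherwise. Since $-L/2\le\varepsilon\le1$, on the range of $\mathcal P$ we have

$$\Theta\,(T+H_b-\varepsilon)\ge\tfrac13(H_b+|\varepsilon|)-2.$$

Taking the scalar product with $\Theta\Psi_\alpha$ and using Eq. (S1), we find

$$\tfrac13\langle\Psi_\alpha|H_b+|\varepsilon|\,|\Psi_\alpha\rangle\le3\|\Psi_\alpha\|^2+C\|\Psi_\alpha\|\,\|(H_b+1)^{1/2}\Psi_\alpha\|.$$

Thus $|\varepsilon|\le C$ and $\langle\Psi_\alpha|H_b|\Psi_\alpha\rangle\le C_1\|\Psi_\alpha\|^2$. At least half of $\|\Psi_\alpha\|^2$ then lies in $H_b\le2C_1$, so $\|\Psi_\alpha\|^2\le2e^{4\alpha C_1}$. Hence $\|(H_b+1)^{1/2}\Psi_\alpha\|\le C$.

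The residual $r=(H'-\varepsilon)\Psi$ is

$$r=(A-\varepsilon)\Psi+(1-\mathcal P)\,e^{-\alpha H_b}\,b^\dagger(e^{\alpha\omega}v)\Psi_\alpha,$$

so $\|r\|\le Ce^{-\alpha L}$.

The vector $(T+H_b-\varepsilon)\Psi=(A-\varepsilon)\Psi-\mathcal P\Phi\Psi$ is bounded uniformly in $L$. Its part with $j\ne L$ gives $\|(1-\Pi)\Psi\|\le C/L$, and therefore $\|H_b(1-\Pi)\Psi\|\le C$. Its part with $j=L$ gives $\|H_b\Pi\Psi\|\le C$. This proves Eq. (S8).

*Soft phonons.* The pull-through relation gives

$$(A-\varepsilon+\omega_k)\,b_a\Psi=-v_a\Psi+\mathcal Pb_ar.$$

For $\omega_k\le1$, the gap below $\varepsilon$ bounds the inverse of the operator on the left by $1/\omega_k$. Moreover,

$$\sum_{\sigma\le\omega_k\le1}\omega_k^{-2}\|\mathcal Pb_ar\|^2\le\sigma^{-3}(L+1)\|r\|^2\to0.$$

For any fixed $\omega_*\le1$ it follows that

$$\sum_{\omega_k\le\omega_*}\|b_a\Psi\|^2\le2\sum_\lambda\int_0^{\omega_*}\frac{\rho_\lambda}{\omega^2}\,d\omega+o(1).\tag{S12}$$

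*Energy and weight.* We use the spin coherent states $|\mathbf u\rangle$ of the multiplet $j=L$ [20]. With $d\mathbf u$ normalized to total mass $2L+1$, they satisfy $\int d\mathbf u\,|\mathbf u\rangle\langle\mathbf u|=\Pi$. By the Wigner–Eckart theorem,

$$\Pi\,y_{\lambda\mu}(\mathbf n)\,\Pi=p_\lambda\int d\mathbf u\;y_{\lambda\mu}(\mathbf u)\,|\mathbf u\rangle\langle\mathbf u|.$$

To find $p_\lambda$, take the expectation in $|LL\rangle$ with $\mu=0$. The integral becomes

$$\frac{2L+1}2\int_{-1}^1P_\lambda(s)\Big(\frac{1+s}2\Big)^{2L}ds=1+O(1/L).$$

Equation (S10) then gives $p_\lambda=P_\lambda(0)+O(1/L)$.

Put $\Psi(\mathbf u)=\langle\mathbf u|\Psi\rangle$ and $\tilde b_a=b_a+p_\lambda v_a(\mathbf u)/\omega_k$. Completing the square,

$$\langle\Pi\Psi|H_b+\Phi|\Pi\Psi\rangle=\int d\mathbf u\sum_a\omega_k\|\tilde b_a\Psi(\mathbf u)\|^2-\mathcal E+O(1/L).$$

By Eq. (S8), the left side equals $\varepsilon+O(1/L)$. The integral is nonnegative. Comparison with Eq. (S11) shows that $\varepsilon=-\mathcal E+O(1/L)$ and that the integral is $O(1/L)$.

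We use this bound for $\omega_k>\omega_*$ and Eq. (S12) for the remaining modes:

$$\int d\mathbf u\sum_a\|\tilde b_a\Psi(\mathbf u)\|^2\le\frac{C}{\omega_*L}+C\sum_\lambda\int_0^{\omega_*}\frac{\rho_\lambda}{\omega^2}\,d\omega+o(1).$$

Letting $L\to\infty$ and then $\omega_*\to0$ shows that the left side tends to zero. Up to an error vanishing in norm, $\Psi(\mathbf u)$ is therefore a multiple of the vacuum of the operators $\tilde b_a$. The squared overlap of that vacuum with $|0\rangle$ is

$$\exp\Big(-\sum_\lambda p_\lambda^2\int\rho'_\lambda\,\omega^{-2}d\omega\Big).$$

It is independent of $\mathbf u$ and tends to $Z$. This proves Eq. (S9).

### Line shape

We first compute the decay of $\Psi$ for power-law tails. Split the bath into two independent baths with densities $\rho'_\lambda$ and $\rho^>_\lambda=\rho_\lambda-\rho'_\lambda$. The split model is unitarily equivalent to the original one plus a decoupled free field, so $\mathcal A_L$ is unchanged. We take $\Psi$ with the second bath empty.

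Three integrations by parts give $|D^>_\lambda(\tau)|\le CW^{1-\nu}(1+W\tau)^{-3}$. Hence

$$\int_0^\infty|D^>_\lambda|\,d\tau\le CW^{-\nu},\qquad\int_0^\infty\tau|D^>_\lambda|\,d\tau\le CW^{-\nu-1}.\tag{S13}$$

Let $\mathcal G(t)=\langle\Psi|e^{-i(H'-\varepsilon)t}|\Psi\rangle$, where $H'$ now contains both baths. Duhamel's formula and $\|H_b\Psi\|\le C$ give

$$\|(e^{i(H'-\varepsilon)\tau}-e^{iT\tau})\mathcal Y_\lambda\Psi\|\le C\tau.$$

With Eqs. (S2) and (S8), this implies

$$\|\mathcal Y_\lambda^\dagger e^{i(H'-\varepsilon)\tau}\mathcal Y_\lambda\Psi-q^*_\lambda(\tau)\Psi\|\le C(\tau+1/L).$$

We apply Eq. (S4) to the second bath, with $H'-\varepsilon$ in place of $H'$. The residual in Eq. (S8) is smaller than any power of $1/L$. Thus, uniformly in $t$,

$$\dot{\mathcal G}(t)=-\int_0^t\kappa^>(\tau)\,\mathcal G(t-\tau)\,d\tau+O(W^{-\nu-1}),\qquad\kappa^>=\sum_\lambda D^>_\lambda q_\lambda.$$

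We now take the Markov limit, as in weak-coupling theory [21]. Put $\gamma=\int_0^\infty\kappa^>d\tau$. By Eq. (S13), $|\dot{\mathcal G}|\le CW^{-\nu}$, and therefore

$$|\dot{\mathcal G}+\gamma\mathcal G|\le CW^{-\nu-1}+\int_t^\infty|\kappa^>|\,d\tau.$$

For $j<L$ we have $\Delta_j\ge2L>W$, so $\rho^>_\lambda(\Delta_j)=\rho_\lambda(\Delta_j)$. It follows that $2\,\mathrm{Re}\,\gamma=\Gamma_L$. Integration gives

$$\sup_{t\ge0}|\mathcal G(t)-e^{-\gamma t}|\le CW^{-\nu-1}(1+\Gamma_L^{-1})=O\big(L^{-1}\ln^{2\nu+2}L\big).\tag{S14}$$

For power-law tails, set $E_L=L(L+1)+\varepsilon+\mathrm{Im}\,\gamma$. For exponential tails, set $E_L=L(L+1)+\varepsilon$. Since $|\gamma|\le CW^{-\nu}$, Eq. (10) holds in both cases.

It remains to pass from $\Psi$ to the bare state. Let $Q$ be the spectral projection of $H$ onto the window in Eq. (11) or (12). Then $\|(1-Q)\Psi\|\to0$. For Eq. (11) this follows from Eq. (S14) and $L\Gamma_L\to0$. For Eq. (12) it follows from the first bound in Eq. (S8).

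By Eq. (S9) there is a unit vector $\psi=\varphi\otimes|0\rangle$, with $\varphi$ in the multiplet $j=L$, such that $\langle\Psi|\psi\rangle\to\sqrt Z$. By Schur's lemma, the spectral measure of $\psi$ is $\mathcal A_L\,dE/\pi$.

By Eq. (9) and Lévy's continuity theorem, this measure, shifted by $-L(L+1)$, converges weakly. The limit has an atom of weight exactly $Z$ at $-\mathcal E$, and the shifted windows shrink to that point. Hence $\limsup\|Q\psi\|^2\le Z$.

On the other hand, $\langle\Psi|Q\psi\rangle\to\sqrt Z$. The two facts together give

$$\|Q\psi-\sqrt Z\,\Psi\|\to0.$$

This proves Eq. (12), and together with Eq. (S14) it proves Eq. (11).

### Gaussian potentials in a condensate

In the model of Ref. [5], $\epsilon_k=k^2/2m$, $\omega_k=\sqrt{\epsilon_k(\epsilon_k+2g_{\rm bb}n)}$, and

$$V_\lambda^2=\frac2\pi\,nu_\lambda^2k^2\,\frac{\epsilon_k}{\omega_k}\,I_\lambda^2,\qquad I_\lambda=\int_0^\infty r^2f_\lambda(r)j_\lambda(kr)\,dr,\qquad f_\lambda=(2\pi)^{-3/2}e^{-r^2/2r_\lambda^2}.$$

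Both densities are smooth on $[0,\infty)$, with $\rho_0\propto\omega^3$ and $\rho_1\propto\omega^5$ near zero. The function $I_0$ is a Gaussian. For $\lambda=1$,

$$I_1=-\partial_k\Big[k^{-1}\int_0^\infty f_1\sin kr\,dr\Big].$$

Repeated integration by parts gives an expansion of $I_1$ in $1/k$ that may be differentiated termwise. Its leading term is $2(2\pi)^{-3/2}k^{-3}$, so

$$\rho_1(\omega)\simeq\frac{mnu_1^2}{\pi^4(2m\omega)^{5/2}}.$$

Equation (2) and the tail conditions therefore hold with $\nu=5/2$. Six integrations by parts give $D_1=O(\tau^{-6})$, so $d_p$ is finite for $p\le3$. Finally,

$$\Gamma_L=\frac{2\pi L}{2L+1}\,\rho_1(2BL),$$

which yields Eq. (13).

For Eq. (14), dropping $B\mathbf J^2$ and completing the square gives

$$E_0\ge-\sum_\lambda\int\frac{\rho_\lambda}{\omega}\,d\omega.$$

For an upper bound we use the trial state of Ref. [8]. At each $\mathbf n$ it is coherent, with amplitudes $\beta_a=-v_a(\mathbf n)/[\omega_k+B\lambda(\lambda+1)]$. Its rotational energy is $B\sum_a\lambda(\lambda+1)|\beta_a|^2$, so

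$$E_0\le-\sum_\lambda\int\frac{\rho_\lambda}{\omega+B\lambda(\lambda+1)}\,d\omega.$$

In this model $\mathcal E=\int\rho_0/\omega\,d\omega$. The two bounds and Eq. (10) then give Eq. (14).
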